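\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{defi}[theo]{\sc Definition}
\newtheorem{cor}[theo]{\sc Corollary}

\begin{document}

\title{Decaying Turbulence in the Multidimensional\\ Burgers Equation with Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We study the Burgers system
$$
u_t+(u\cdot\nabla)u=\nu\Delta u,\qquad t\ge0,\ x\in\T^d,\ d\ge2,
$$
for small $\nu>0$, without assuming that $u$ is a gradient. For an open dense set of smooth initial conditions we determine, up to multiplicative constants, the $W^{m,p}$ norms of $u$, its structure functions and its energy spectrum. The estimates hold at each fixed time in a $\nu$-independent interval following the formation of the first shock. They give a dissipation scale $\nu$, a non-vanishing dissipation rate, bifractal structure functions and a $k^{-2}$ spectrum.

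What happens later depends on the dimension. For $d=2$, the total variation of any smooth solution stays below three times its initial value, so all the upper estimates hold for all time. For $d\ge3$ no such result is possible: we construct smooth initial conditions whose time-averaged structure functions, in the limit $\nu\to0$, obey no prescribed modulus of continuity.

\tableofcontents

\section{Introduction}

\subsection{Setting}

Removing the pressure and the incompressibility constraint from the Navier--Stokes equations leaves the Burgers system
\begin{equation}\label{B}
u_t+(u\cdot\nabla)u=\nu\Delta u,\qquad u(0)=u_0,\qquad x\in\T^d=\R^d/\Z^d.
\end{equation}
It is a standard testing ground for theories of turbulence \cite{BK07}. For $d=1$ and $\nu\ll1$, a solution consists of gentle ramps separated by cliffs of width $\nu$. The structure function of order $p$ then behaves as $\ell^{\min(p,1)}$ for $\nu\ll\ell\ll1$, and the energy spectrum as $k^{-2}$. These laws were proved by Boritchev \cite{Bor14}, following Biryuk \cite{Bir01} and an argument of Aurell, Frisch, Lutsko and Vergassola \cite{AFLV92}.

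For $d\ge2$, the existing sharp results concern \emph{potential} flows, for which (\ref{B}) reduces to a scalar Hamilton--Jacobi equation \cite{Bor16}. In the presence of vorticity, (\ref{B}) is a non-conservative system, and the two foundations of the scalar theory disappear.
\begin{itemize}
\item There is no one-sided bound for the gradient. If $u$ jumps by a vector $j$ across a cliff with normal $n$, then $\nabla u$ is of the form $\nu^{-1}j\otimes n$ there. Unless $j$ is parallel to $n$, the symmetric part of this matrix has large eigenvalues of both signs.
\item There is no energy inequality, since
$$
\frac{d}{dt}\int|u|^2=\int|u|^2\dv u-2\nu\int|\nabla u|^2 .
$$
\end{itemize}
The purpose of this paper is to find out to what extent the laws of Burgers turbulence survive in this situation.

\subsection{The Burgers system and turbulence}

We show that the laws hold in every dimension, for generic initial conditions, during a time interval following the first shock. The upper estimates extend to all initial conditions and all times when $d=2$, and they do not when $d\ge3$. Each of these three statements has its own mechanism.

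Near a generic first singularity, $-\nabla u$ is close to a large multiple of a projector of rank one. We place this projector inside a convex cone of matrices which is closed under multiplication. Since $-\nabla u$ solves a parabolic Riccati equation, it remains in the cone after the shock has formed. This replaces the one-sided bound. The energy balance is replaced by a pointwise inequality: wherever $u$ departs from free streaming by a quantity of order $1$, its gradient is of order $\nu^{-1}$.

For $d=2$, the Cayley--Hamilton theorem shows that the trace-free part of $\nabla u$ solves a continuity equation with diffusion. We then bound $\dv u$ from below by a multiple of a conserved density.

For $d\ge3$, we use a rotating shear layer which is first compressed and then expands again. The expanding fluid either remembers or partly forgets its initial velocity, according to the sign of an arbitrarily small perturbation. Letting this sign alternate along the layer produces oscillations of fixed amplitude at arbitrarily small scales.

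\subsection{Plan of the paper}

Section~\ref{nota} fixes the notation. Earlier work is discussed in Section~\ref{art}, and our theorems are stated in Section~\ref{main}. Sobolev norms are estimated in Section~\ref{sob}, structure functions and the spectrum in Section~\ref{small}. Section~\ref{gen} shows that our assumption on $u_0$ is generic. The counterexample for $d\ge3$ is built in Section~\ref{loss}, and Section~\ref{inv} deals with the limit $\nu\to0$.

\section{Notation and setup}\label{nota}

\subsection{Sobolev spaces}

Vectors, matrices and tensors are measured in the Euclidean norm. We write $|v|_p$ for the norm in $L_p(\T^d)$, and $|v|_{m,p}=|\nabla^mv|_p$. We will use the following case of the Gagliardo--Nirenberg inequality \cite{Nir59}: for $m\ge2$ and $1\le p\le\infty$,
\begin{equation}\label{GN}
|v|_{1,mp}\le C(d,m,p)\big(|v|_{m,p}^{1/m}|v|_\infty^{1-1/m}+|v|_\infty\big).
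\end{equation}

\subsection{Notation}

Throughout, $d\ge2$, $0<\nu\le1$, and $u_0\in C^\infty(\T^d;\R^d)$ does not depend on $\nu$. The problem (\ref{B}) has a unique global smooth solution $u$ \cite{LSU68}. By the maximum principle, $|u|\le U:=\max(1,|u_0|_\infty)$. We put
$$
L=\partial_t+u\cdot\nabla-\nu\Delta,\qquad A=\nabla u,\qquad A_{ij}=\partial_ju_i .
$$
Functions on $\T^d$ are lifted to $\R^d$ when convenient. Then
\begin{equation}\label{basic}
Lu=0,\qquad L(x-tu)=0,\qquad LA=-A^2 .
\end{equation}

Positive constants $c,C$ never depend on $\nu$, $\ell$ or $k$. Unless we say otherwise, they may depend on $d$, $u_0$, the time interval under consideration and the exponents $m,p$. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$.

The inviscid characteristics and their Jacobian are
$$
\Phi_t(a)=a+tu_0(a),\qquad F(t,a)=\det(I+t\nabla u_0(a)).
$$
Let $T_*\in(0,\infty]$ be the first time at which $F(t,\cdot)$ has a zero. If $T_*<\infty$, let $\Sigma=\{a\in\T^d:F(T_*,a)=0\}$.

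\begin{defi}
The initial condition $u_0$ is \emph{non-degenerate} if $T_*<\infty$, the set $\Sigma$ is finite, and $-1/T_*$ is an algebraically simple eigenvalue of $\nabla u_0(a)$ for every $a\in\Sigma$.
\end{defi}

Some assumption is needed for lower estimates, since a shear flow $u_0=\varphi(x_2)e_1$ evolves by the heat equation.

\subsection{Small-scale quantities}

Let $d\theta$ be the uniform probability measure on the unit sphere of $\R^d$. For $p>0$, the structure function of order $p$ is
$$
S_p(t,\ell)=\iint|u(t,x+\ell\theta)-u(t,x)|^p\,dx\,d\theta .
$$
The longitudinal structure function $S_p^{\parallel}\le S_p$ is obtained by replacing the increment by its scalar product with $\theta$. The energy spectrum is
$$
E(t,k)=\frac1k\sum_{n\in\Z^d,\ k/M\le|n|\le Mk}|\hat u(t,n)|^2 ,
$$
where $M$ is a constant chosen in Lemma~\ref{spectrum}. The dissipation range is $J_1=(0,\nu]$ and the inertial range is $J_2=(\nu,\ell_0]$, where $\ell_0>0$ is independent of $\nu$.

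\section{State of the art}\label{art}

For $d=1$, Biryuk \cite{Bir01} found the order of the time-averaged $H^m$ norms. Boritchev \cite{Bor14} obtained two-sided estimates for $W^{m,p}$ norms, structure functions and the spectrum, averaged over a $\nu$-independent time interval. The randomly forced case is treated in \cite{Bor13,BoKu21}. In \cite{Bor16}, averaged estimates of this kind are proved for randomly forced potential flows in any dimension; the norms $W^{m,\infty}$, $m\ge1$, are not covered there.

The closest work on non-potential flows is that of Biryuk \cite{Bir04}. He bounds the derivatives of order $m$ from above by $C\nu^{-m}$. If $\nabla u_0$ is not everywhere nilpotent, he also bounds them from below by $c\nu^{-m/2}$, for $m\ge2$ and in time average. These exponents leave the dissipation scale undetermined between $\nu$ and $\nu^{1/2}$. We know of no earlier sharp estimate for generic non-potential flows.

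For $d=2$, Liu and Tadmor \cite{LT02} derived a uniform bound on the total variation of \emph{irrotational} solutions from an $L_1$ estimate for the gap between the eigenvalues of $\nabla u$. The first step of our Lemma~\ref{twod} is a matrix form of their observation. We also recall lectures of Tadmor announcing $BV$ estimates for two-dimensional pressureless equations by spectral dynamics, but we know of no written version.

The inviscid limit near a shock has been studied for scalar equations: see \cite{CG23,WYZ26} for shock formation and development in one dimension, and \cite{CCVW26} for planar shocks.

Several of our tools are classical. Invariant convex sets for parabolic systems go back to \cite{Wei75,CCS77}, and the cone we use is of Perron--Frobenius type. Once cliffs are located, we estimate the structure functions and the spectrum following \cite{AFLV92,Bor14}. In Section~\ref{loss} we use the backward martingales of \cite{CI08,ED15} and flows whose third component is passive, as in \cite{DM87}. Superposing a sequence of small constructions to destroy the regularity of a passive scalar is an idea found in \cite{ACM19}, where the velocity is prescribed.

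\section{Main results}\label{main}

The laws of Burgers turbulence are the following three statements:
\begin{equation}\label{lawS}
|u(t)|_{m,p}\sim\nu^{-(m-1/p)},\qquad m\ge1,\ 1\le p\le\infty;
\end{equation}
\begin{equation}\label{lawF}
S_p^{\parallel}(t,\ell)\sim S_p(t,\ell)\sim
\begin{cases}
\ell^p, & 0<p\le1,\ \ell\in J_1\cup J_2,\\
\ell^p\nu^{1-p}, & p\ge1,\ \ell\in J_1,\\
\ell, & p\ge1,\ \ell\in J_2;
\end{cases}
\end{equation}
\begin{equation}\label{lawE}
E(t,k)\sim k^{-2},\qquad k^{-1}\in J_2 .
\end{equation}
They imply that the dissipation rate $\nu\int|\nabla u|^2$ is of order $1$, and that the flatness $S_4/S_2^2$ is of order $\ell^{-1}$ in the inertial range. By the \emph{upper estimates} we mean the bounds of $|u|_{m,p}$, $S_p$ and $E$ from above by the right-hand sides.

\begin{theo}\label{A}
Let $d\ge2$. The non-degenerate initial conditions contain an open dense subset of $C^\infty(\T^d;\R^d)$. For every non-degenerate $u_0$ there is $T_2>T_*$ with the following property. For each $T_1\in(T_*,T_2)$ there are $\nu_0,\ell_0,M>0$ such that (\ref{lawS})--(\ref{lawE}) hold uniformly for $t\in[T_1,T_2]$ and $\nu\le\nu_0$. The upper estimates hold on all of $[0,T_2]$.
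\end{theo}

No averaging in time is involved. On $[0,T]$ with $T<T_*$ the gradient is bounded uniformly in $\nu$ (Lemma~\ref{outer}), so $T_*$ is the exact time at which turbulence sets in.

\begin{theo}\label{Bth}
Let $d=2$. For every $u_0$, every $\nu$ and every $t\ge0$,
\begin{equation}\label{TV}
|u(t)|_{1,1}\le3|u_0|_{1,1},
\end{equation}
and the upper estimates hold uniformly in $t\ge0$. If $u_0$ is non-degenerate, then for every $T>T_*$ and all small $\nu$, the averages over $[0,T]$ of $|u|_{m,p}$, $S_p$, $S_p^{\parallel}$ and $E$ satisfy (\ref{lawS})--(\ref{lawE}).
\end{theo}

\begin{theo}\label{Cth}
Let $d\ge3$, and let $\omega$ be a positive function with $\omega(\ell)\to0$ as $\ell\to0$. There exist a non-degenerate $u_0\in C^\infty(\T^d;\R^d)$, a time $T$ and a sequence $\ell_n\to0$ such that for every $p>0$,
$$
\lim_{n\to\infty}\ \liminf_{\nu\to0}\ \frac1{\omega(\ell_n)}\int_0^TS_p(t,\ell_n)\,dt=\infty .
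$$
\end{theo}

With $\omega(\ell)=1/|\log\ell|$, we get solutions which are unbounded in $L_1(0,T;W^{\alpha,1})$ as $\nu\to0$, for every $\alpha>0$. Thus for $d\ge3$ the time $T_2$ in Theorem~\ref{A} cannot always be taken arbitrarily large, and the dimension in Theorem~\ref{Bth} is optimal.

Our lower bounds depend on the local structure of $u_0$ near $\Sigma$, whereas those of \cite{Bor14} depend on the initial condition only through two norms. We do not prove lower bounds at fixed times after $T_2$, and we do not address the uniqueness of the inviscid limit.

\section{Estimates for Sobolev norms}\label{sob}

\subsection{General estimates}

The first lemma reduces all the upper estimates for Sobolev norms to a bound on the total variation.

\begin{lemm}\label{smooth}
We have $|u(t)|_{m,\infty}\lesssim\nu^{-m}$ for all $t\ge0$. For small $\nu$ we have $|u(t)|_{1,\infty}\le C_0\nu^{-1}$, where $C_0$ depends only on $d$ and on an upper bound for $U$. If $|u(t)|_{1,1}\lesssim1$ on $[0,T]$, then the upper estimate in (\ref{lawS}) holds on $[0,T]$, with no further dependence on $T$.
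\end{lemm}

\textbf{Proof.} Let $q\in\{1,\infty\}$ and $y_{m,q}=\sup_{t\le T}|u(t)|_{m,q}$. For $h>0$ and $t_0=\max(0,t-h)$, Duhamel's formula gives
$$
\nabla^mu(t)=e^{\nu(t-t_0)\Delta}\nabla^mu(t_0)-\int_{t_0}^t\nabla e^{\nu(t-s)\Delta}\nabla^{m-1}\big((u\cdot\nabla)u\big)(s)\,ds .
$$
The norm of $\nabla e^{\sigma\Delta}$ in $L_q$ is at most $C\sigma^{-1/2}$. Hence, with $C=C(d,m)$,
$$
y_{m,q}\le|u_0|_{m,q}+\frac{C\,y_{m-1,q}}{\sqrt{\nu h}}+C\sqrt{\frac h\nu}\Big(Uy_{m,q}+\sum_{j=1}^{m-1}y_{j,\infty}\,y_{m-j,q}\Big).
$$
Taking $h=c\nu U^{-2}$ with $c$ small, we absorb the term containing $y_{m,q}$. For $m=1$, $q=\infty$ we get $y_{1,\infty}\le C(d)(|u_0|_{1,\infty}+U^2\nu^{-1})$. Induction on $m$ gives $y_{m,\infty}\lesssim\nu^{-m}$, and also $y_{m,1}\lesssim\nu^{1-m}$ if $y_{1,1}\lesssim1$. Finally, $|u|_{m,p}\le|u|_{m,1}^{1/p}|u|_{m,\infty}^{1-1/p}$. $\square$
\medskip

We also need to localise. For $R,\Lambda>0$, consider the truncated pyramid
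$$
P=\{t_0\le t\le t_1,\ \max_j|x_j-x_j^0|\le R-\Lambda(t-t_0)\}
$$
and the barrier
$$
\Psi=\sum_{j,\pm}\exp\frac{\pm(x_j-x_j^0)-R+\Lambda(t-t_0)}{\nu}.
$$
We have $\Psi\le2d$ on $P$ and $\Psi\ge1$ on the lateral boundary. Away from the lateral boundary, $\Psi\to0$ locally uniformly as $\nu\to0$. For any vector field $b$,
\begin{equation}\label{barrier}
(\partial_t+b\cdot\nabla-\nu\Delta)\Psi\ge(\Lambda-|b|-1)\nu^{-1}\Psi .
\end{equation}

\begin{lemm}\label{local}
Let $\Lambda=U+2+8dC_0$, and let $\bar u$ be a smooth solution of $\bar u_t+(\bar u\cdot\nabla)\bar u=0$ on $P$. Suppose that $(u,\nabla u)\to(\bar u,\nabla\bar u)$ uniformly on the base of $P$ as $\nu\to0$. Then this convergence holds locally uniformly on $P$ minus its lateral boundary. The same is true for $P=[t_0,t_1]\times\T^d$.
\end{lemm}

\textbf{Proof.} Put $\bar A=\nabla\bar u$, $\delta=u-\bar u$ and $B=A-\bar A$. Then
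$$
L\delta=-\bar A\delta+\nu\Delta\bar u,\qquad LB=-B^2-\bar AB-B\bar A-(\delta\cdot\nabla)\bar A+\nu\Delta\bar A .
$$
By convexity, $y=(|\delta|^2+|B|^2+\nu^2)^{1/2}$ satisfies $Ly\le Cy+y^2$. Moreover, $y\le2C_0\nu^{-1}$ for small $\nu$. Let
$$
y_1=e^{(C+1)(t-t_0)}\max y(t_0,\cdot),\qquad y_2=2C_0\nu^{-1}\Psi .
$$
For small $\nu$ we have $y_1\le1/2$ and $y_2\le4dC_0\nu^{-1}$. Hence $Ly_i\ge Cy_i+2y_i^2$ for $i=1,2$, by (\ref{barrier}). So $y_1+y_2$ is a supersolution which dominates $y$ on the parabolic boundary, and $y\le y_1+y_2$. On the torus we omit $y_2$. $\square$

\subsection{The two-dimensional case}

\begin{lemm}\label{twod}
If $d=2$, then (\ref{TV}) holds.
\end{lemm}

\textbf{Proof.} Let $\mu=\dv u$ and $D=A-\frac\mu2I$. The Cayley--Hamilton theorem gives $A^2=\mu A-(\det A)I$, so (\ref{basic}) becomes $(L+\mu)A=(\det A)I$. Separating the trace-free part from the trace,
$$
(L+\mu)D=0,\qquad(L+\mu)\mu=2\det A=\tfrac12\mu^2+2\det D .
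$$
Let $\rho_0\ge|\nabla u_0|$ be smooth, and let $\rho$ solve $(L+\mu)\rho=0$, $\rho(0)=\rho_0$. This equation reads $\rho_t+\dv(\rho u)=\nu\Delta\rho$, so $\int\rho$ is conserved.

Since $|A|^2=|D|^2+\mu^2/2$, at $t=0$ we have $|D|\le\rho$ and $|\mu|\le\sqrt2\rho$. Apply the maximum principle to $\rho-\langle D,G\rangle$, for every constant matrix $G$ of norm $1$. We get $|D|\le\rho$ at all times, and hence $2\det D\ge-\rho^2$. Therefore $z=\mu+\sqrt2\rho$ satisfies
$$
(L+\mu)z\ge\tfrac12\mu^2-\rho^2=\tfrac12(\mu-\sqrt2\rho)\,z .
$$
As $z(0)\ge0$, the maximum principle gives $\mu\ge-\sqrt2\rho$ at all times. Since $\int\mu=0$, it follows that $\int|\mu|\le2\sqrt2\int\rho$. Thus
$$
\int|A|\le\int|D|+\frac1{\sqrt2}\int|\mu|\le3\int\rho_0 .
$$
It remains to let $\rho_0$ decrease to $|\nabla u_0|$. $\square$

\subsection{The first shock in any dimension}\label{first}

In this subsection $u_0$ is non-degenerate and $\nu$ is small.

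\begin{lemm}\label{outer}
The map $\Phi_{T_*}$ is a homeomorphism, so $\bar u(t)=u_0\circ\Phi_t^{-1}$ is continuous on $[0,T_*]\times\T^d$. There is a relatively open set $\mathcal O\subset[0,\infty)\times\T^d$ containing
$$
\big([0,T_*]\times\T^d\big)\setminus\big(\{T_*\}\times\Phi_{T_*}(\Sigma)\big),
$$
to which $\bar u$ extends as a smooth solution of $\bar u=u_0(x-t\bar u)$. On $\mathcal O$ we have $(u,\nabla u)\to(\bar u,\nabla\bar u)$ locally uniformly as $\nu\to0$.
\end{lemm}

\textbf{Proof.} For $t<T_*$, the map $\Phi_t$ is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. Its uniform limit $\Phi_{T_*}$ is onto. Suppose that $\Phi_{T_*}(a)=\Phi_{T_*}(b)=x$. The preimage under $\Phi_t$ of the closed ball with centre $x$ and radius $(T_*-t)U$ is compact, connected, and contains $a$ and $b$. A Hausdorff limit of these sets as $t\to T_*$ is a connected subset of $\Phi_{T_*}^{-1}(x)$. This fibre is at most countable, because its points outside $\Sigma$ are isolated. Hence $a=b$.

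The inverse function theorem provides the extension of $\bar u$. Lemma~\ref{local} on the torus gives convergence for $t<T_*$. Near a point $(T_*,x^0)$ with $x^0\notin\Phi_{T_*}(\Sigma)$, we apply it to a small pyramid with $t_0<T_*<t_1$. $\square$
\medskip

Fix a point of $\Sigma$. After a translation and a Galilean transformation, which change none of the quantities in (\ref{lawS})--(\ref{lawE}), this point is $0$ and $u_0(0)=0$. Let $\xi$ be a unit eigenvector of $\nabla u_0(0)$ for the eigenvalue $-1/T_*$. In the complementary invariant hyperplane, choose an orthogonal basis of vectors of length $1/2$. We write positions and velocities in the resulting basis of $\R^d$, as $x=(x_1,x')$ and $u=(u_1,u')$. The identities (\ref{basic}) are unchanged, except that $\Delta$ becomes another elliptic operator with constant coefficients. Now
\begin{equation}\label{normal}
\nabla u_0(0)=\diag(-1/T_*,\,G),\qquad\det(I+T_*G)\ne0 .
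\end{equation}
Define the cones
$$
\Cone=\{|x'|\le x_1\},\qquad\Cone_0=\{|x'|\le x_1/2\},\qquad\K=\{N\in\R^{d\times d}:N\Cone\subset\Cone_0\}.
$$
The cone $\K$ is closed and convex, and contains $\Pi=\diag(1,0,\dots,0)$ in its interior. Since $\Cone_0\subset\Cone$, it is closed under multiplication.

Let $N\in\K$ have first row $(\beta,b)$ and first column $(\beta,\tilde b)$. Testing $N$ on the vectors $(1,x')$, $|x'|\le1$, we find $|b|\le\beta$, $|\tilde b|\le\beta/2$, and that the remaining block is $O(\beta)$. Hence
\begin{equation}\label{alg}
|N|\le C\beta,\qquad(N^2)_{11}=\beta^2+b\cdot\tilde b\ge\beta^2/2 .
\end{equation}

Let $\bar X=x-t\bar u$. For $a$ near $0$, let $\lambda(a)$ be the simple eigenvalue of $\nabla u_0(a)$ near $-1/T_*$, and $\Pi(a)$ its spectral projector. As $(t,x)\to(T_*,0)$ with $t\le T_*$, we have $\bar X\to0$ and
$$
-\nabla\bar u=-\nabla u_0(\bar X)\big(I+t\nabla u_0(\bar X)\big)^{-1}=\frac{-\lambda(\bar X)}{1+t\lambda(\bar X)}\,\Pi(\bar X)+O(1).
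$$
The scalar factor tends to $+\infty$, and $\Pi(\bar X)\to\Pi$. So $-\nabla\bar u$ lies in the interior of $\K$ at all such points near $(T_*,0)$, other than $(T_*,0)$ itself. Put
$$
\Omega=\{|x_1|<r,\ |x'|<r\},\qquad Q=[T_*-r,\,T_*+\tau]\times\overline\Omega,
$$
$$
\Gamma=\big(\{T_*-r\}\times\overline\Omega\big)\cup\big([T_*-r,\,T_*+\tau]\times(\overline\Omega\setminus\tfrac12\Omega)\big).
$$
The compact set $\Gamma$ contains the parabolic boundary of $Q$. We choose $r$, and then $\tau$, so small that the following properties hold.
\begin{itemize}
\item[(i)] $\Gamma\subset\mathcal O$, and $-\nabla\bar u$ lies in the interior of $\K$ on $\Gamma$.
\item[(ii)] $\pm\bar X_1(t,\pm r,x')\ge2r/3$ for $T_*\le t\le T_*+\tau$ and $|x'|\le\tau$.
\item[(iii)] For small $\nu$, the values of $X=x-tu$ on $Q$ lie in a ball centred at $0$ in which $|(\Phi_t(0,a'))'|\ge c|a'|$ for $T_*\le t\le T_*+\tau$.
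\end{itemize}
For (ii), note that $\bar X(T_*,0)=0$ and $\partial_1\bar X_1(T_*,x)\ge1$ for $x\in\overline\Omega\setminus\{0\}$, and use continuity. For (iii), use (\ref{normal}) and the maximum principle: on $Q$, each component of $u$ is bounded by its maximal modulus on $\Gamma$, which is small when $r,\tau,\nu$ are small.

We set $N=-\nabla u$ and $\beta=N_{11}=-\partial_1u_1$.

\begin{lemm}\label{cone}
On $Q$ we have $N\in\K$, $|\nabla u|\lesssim\beta$, $L\beta\ge\beta^2/2$ and $\beta\ge c$.
\end{lemm}

\textbf{Proof.} By (i) and Lemma~\ref{outer}, $N\in\K$ and $\beta\ge c$ on $\Gamma$. By (\ref{basic}), $LN=N^2$. Fix $\nu$ and let $\kappa(t)=\kappa_0e^{Kt}$, with $K$ large and then $\kappa_0>0$ so small that $\kappa\le1$ on $Q$.

Suppose that $N+\kappa\Pi$ reaches $\partial\K$ for the first time at some point, necessarily outside $\Gamma$. Choose a linear functional $\varphi$ of norm $1$ which is non-negative on $\K$ and vanishes on this value of $N+\kappa\Pi$. At that point $L\varphi(N+\kappa\Pi)\le0$. On the other hand, $(N+\kappa\Pi)^2\in\K$ there, and $\varphi(\Pi)\ge c(d)$ because $\Pi$ is interior. Hence
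$$
L\varphi(N+\kappa\Pi)=\varphi(N^2)+K\kappa\varphi(\Pi)\ge-C\kappa\big(1+\max_Q|N|\big)+c(d)K\kappa>0
$$
if $K$ is large enough. This is a contradiction. Letting $\kappa_0\to0$, we get $N\in\K$. The other claims follow from (\ref{alg}) and the maximum principle. $\square$
\medskip

We carry out this construction at every point of $\Sigma$, with a common $\tau$, and put $T_2=T_*+\tau$. Decreasing $\tau$, we may assume that the closure of the complement of the corresponding cylinders in $[0,T_2]\times\T^d$ lies in $\mathcal O$.

\begin{cor}\label{BV}
We have $|u(t)|_{1,1}\lesssim1$ for $0\le t\le T_2$.
\end{cor}

\textbf{Proof.} Outside the cylinders, $\nabla u$ is bounded by Lemma~\ref{outer}. Inside each of them, $\int_\Omega|\nabla u|\lesssim-\int_\Omega\partial_1u_1\lesssim1$. $\square$
\medskip

The function $\Theta=u-u_0(X)$ measures the departure from free streaming. The next lemma shows that it can be large only on cliffs.

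\begin{lemm}\label{defect}
On $Q$ we have $|\Theta|\le C\nu\beta+o(1)$, uniformly as $\nu\to0$.
\end{lemm}

\textbf{Proof.} Since $Lu=LX=0$, the chain rule and Lemma~\ref{cone} give
$$
|L\Theta|\le C\nu|\nabla X|^2\le C\nu(1+|\nabla u|^2)\le C'\nu\beta^2\le2C'\nu L\beta .
$$
On $\Gamma$, $\Theta\to0$ uniformly by Lemma~\ref{outer}. Apply the maximum principle to the functions $2C'\nu\beta\pm\Theta_i$. $\square$

\begin{lemm}\label{cliff}
Let $T_*<T_1<T_2$. There are $c_1,c_2>0$ such that for small $\nu$, every $t\in[T_1,T_2]$ and every $|x'|\le c_1$, there is $z=z(t,x')\in[-r/2,r/2]$ with
$$
\beta(t,x_1,x')\ge c_1\nu^{-1}\qquad\text{for }|x_1-z|\le c_2\nu .
$$
\end{lemm}

\textbf{Proof.} Fix $t$ and $|x'|\le\tau$, and consider the curve $x_1\mapsto X(t,x_1,x')$, $|x_1|\le r$. Its tangent $e_1+tNe_1$ lies in $\Cone_0$, and $X_1$ is strictly increasing along it. By (ii) and Lemma~\ref{outer}, $X_1$ takes every value in $[-r/2,r/2]$. For $0<\varrho\le r/2$, let $x_1^0<x_1^1$ be the points where $X_1=0$ and $X_1=\varrho$, and let $X^0,X^1$ be the corresponding values of $X$.

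Suppose that $|\Theta|\le\delta\le1$ along the whole curve. We use the identity
\begin{equation}\label{ident}
x=\Phi_t(X)+t\Theta .
\end{equation}
Its last $d-1$ components and (iii) give $|X^0|\le C(|x'|+\delta)$. Since the tangent lies in $\Cone_0$, we also have $|X^1|\le|X^0|+C\varrho$. By (\ref{normal}), the first component of $\Phi_t(a)$ is $(1-t/T_*)a_1+O(|a|^2)$. So the first component of (\ref{ident}) yields
$$
0<x_1^1-x_1^0\le-(T_1/T_*-1)\varrho+C(\varrho^2+|x'|^2+\delta).
$$
Choose $\varrho$ small, and then $\delta$ and the bound on $|x'|$ small. The right-hand side becomes negative, which is absurd.

Hence $|\Theta|>\delta$ at some point $(z,x')$, with $\delta$ independent of $t,x',\nu$. By Lemma~\ref{defect}, $\beta\gtrsim\nu^{-1}$ there. As $\beta$ is bounded on $\Gamma$, we have $|z|\le r/2$. Finally, $|\nabla\beta|\lesssim\nu^{-2}$ by Lemma~\ref{smooth}. $\square$

\begin{theo}\label{sobth}
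For non-degenerate $u_0$ and small $\nu$, the estimate (\ref{lawS}) holds on $[T_1,T_2]$, and its upper half holds on $[0,T_2]$. For $d=2$ and any $u_0$, the upper half holds for all $t\ge0$.
\end{theo}

\textbf{Proof.} The upper estimates follow from Lemma~\ref{smooth}, together with Corollary~\ref{BV} or Lemma~\ref{twod}. By Lemma~\ref{cliff}, $|\nabla u(t)|\gtrsim\nu^{-1}$ on a set of measure $\gtrsim\nu$. This gives the lower estimate for $m=1$ and all $p$. For $m\ge2$, we insert $|u|_{1,mp}\gtrsim\nu^{-1+1/(mp)}$ and $|u|_\infty\le U$ into (\ref{GN}). $\square$

\section{Estimates for small-scale quantities}\label{small}

\begin{lemm}\label{upper}
If $|u(t)|_{1,1}\lesssim1$, then for all $\ell>0$,
$$
S_p(t,\ell)\lesssim\ell^p\quad(p\le1),\qquad S_p(t,\ell)\lesssim\ell\min(1,\ell/\nu)^{p-1}\quad(p\ge1).
$$
\end{lemm}

\textbf{Proof.} We have $S_1\le\ell|u|_{1,1}$, and $S_p\le S_1^p$ for $p\le1$. For $p\ge1$, we use that every increment is at most $\min(2U,C\ell/\nu)$, by Lemma~\ref{smooth}. $\square$

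\begin{lemm}\label{lower}
Let $u_0$ be non-degenerate. There is $\ell_0>0$ such that for small $\nu$, $t\in[T_1,T_2]$ and $\ell\le\ell_0$,
$$
S_p^{\parallel}(t,\ell)\gtrsim\ell^p\quad(p\le1),\qquad S_p^{\parallel}(t,\ell)\gtrsim\ell\min(1,\ell/\nu)^{p-1}\quad(p\ge1).
$$
\end{lemm}

\textbf{Proof.} We work in the coordinates of Subsection~\ref{first}. For small $h>0$, let
$$
D_h(x)=u_1(x)-u_1(x+he_1)=\int_0^h\beta(x+\sigma e_1)\,d\sigma .
$$
By Lemma~\ref{cone}, $D_h\ge ch$ on $\frac34\Omega$, so $\int_{\frac34\Omega}D_h^p\gtrsim h^p$. Next, let $|x'|\le c_1$ and $z-\max(h,c_2\nu)\le x_1\le z$, with $z$ as in Lemma~\ref{cliff}. Then $[x_1,x_1+h]$ meets $[z-c_2\nu,z+c_2\nu]$ in an interval of length at least $\min(h,c_2\nu)$. Therefore
$$
\int_{\frac34\Omega}D_h^p\gtrsim\max(h,\nu)\min(1,h/\nu)^p=h\min(1,h/\nu)^{p-1}.
$$

Now let $\theta\in\Cone_0$ be a unit vector for the original Euclidean structure. Such vectors form a set of positive measure on the sphere, and $\theta_1\sim1$. By our choice of basis, the original scalar product of two vectors $v,w\in\Cone_0$ is at least $\frac7{16}v_1w_1$. For $x\in\frac34\Omega$ and small $\ell$,
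$$
u(x)-u(x+\ell\theta)=\int_0^\ell N(x+\sigma\theta)\theta\,d\sigma\in\Cone_0 .
$$
Moreover, $u_1$ is non-increasing in the directions of $\Cone$, and $\theta-\frac12\theta_1e_1\in\Cone$. Hence
$$
\big(u(x)-u(x+\ell\theta)\big)\cdot\theta\gtrsim u_1(x)-u_1(x+\ell\theta)\ge D_{\ell\theta_1/2}(x).
$$
We raise this to the power $p$ and integrate over $x$ and $\theta$. $\square$

\begin{lemm}\label{spectrum}
Suppose that $S_2(t,\ell)\le C\ell$ for all $\ell>0$. Then $E(t,k)\lesssim Mk^{-2}$ for all $k$. If also $S_2(t,1/k)\ge c/k$, and $M$ is large enough in terms of $c,C,d$, then $E(t,k)\gtrsim k^{-2}$.
\end{lemm}

\textbf{Proof.} The function $\int4\sin^2(\pi\varrho\,\theta\cdot e)\,d\theta$, where $|e|=1$, is positive for $\varrho>0$, is of order $\varrho^2$ near $0$, and tends to $2$ at infinity. So Parseval's identity gives
$$
S_2(\ell)\sim\sum_n\min(1,\ell^2|n|^2)|\hat u(n)|^2 .
$$
Taking $\ell=1/R$, we obtain for every $R>0$
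$$
\sum_{|n|\ge R}|\hat u(n)|^2\lesssim R^{-1},\qquad\sum_{|n|\le R}|n|^2|\hat u(n)|^2\lesssim R .
$$
The first bound with $R=k/M$ is the upper estimate. Using the first bound with $R=Mk$ and the second with $R=k/M$, we get
$$
c/k\le S_2(1/k)\le C'kE(k)+C'(Mk)^{-1},
$$
with $C'$ independent of $M$. We take $M\ge2C'/c$. $\square$
\medskip

Theorem~\ref{sobth} and Lemmas~\ref{upper}--\ref{spectrum} prove all the estimates in Theorem~\ref{A}. Together with Lemma~\ref{twod} they also prove Theorem~\ref{Bth}. Indeed, for $d=2$ the upper estimates hold at all times, and the lower ones hold on a subinterval of $(T_*,T]$ which is independent of $\nu$.

\section{Generic initial conditions}\label{gen}

The following lemma completes the proof of Theorem~\ref{A}. The first step of the density argument is in the spirit of Biryuk's nilpotency criterion \cite{Bir04}.

\begin{lemm}
Let $\mathcal G$ be the set of $u_0$ such that $T_*<\infty$ and, at each point of $\Sigma$, the eigenvalue $-1/T_*$ is simple and the corresponding eigenvalue branch $\lambda(a)$ has a non-singular Hessian. Then $\mathcal G$ is open and dense in $C^\infty$, and consists of non-degenerate initial conditions.
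\end{lemm}

\textbf{Proof.} By the definition of $T_*$, each point of $\Sigma$ is a local minimum of $\lambda$. For $u_0\in\mathcal G$ these minima are isolated, so the compact set $\Sigma$ is finite. Under a $C^3$-small perturbation, the first zeros of $F$ stay near $\{T_*\}\times\Sigma$. There they are given by $t=-1/\lambda(a)$, where $\lambda$ is still simple and has a positive definite Hessian. So $\mathcal G$ is open.

We turn to density. Since $\Phi_t$ has degree one, $\int F(t,a)\,da=1$ for all $t$. So the coefficients of $t,\dots,t^d$ in $F$ have mean zero. If $T_*=\infty$, the highest one which is not identically zero would be non-negative, which is impossible. Hence $T_*<\infty$ whenever $\dv u_0\not\equiv0$.

Perturb $u_0$ within a finite-dimensional space of trigonometric polynomials which realise every $2$-jet at every point. By the parametric transversality theorem \cite[Chapter 3]{Hir76}, for almost every perturbation we have $\dv u_0\not\equiv0$ and:
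\begin{itemize}
\item[(a)] the map $(t,a)\mapsto I+t\nabla u_0(a)$, $t>0$, is transversal to each manifold of matrices of fixed rank;
\item[(b)] every critical point of a simple real eigenvalue of $\nabla u_0$ is non-degenerate.
\end{itemize}
Indeed, for (a) the perturbation changes $\nabla u_0(a)$ arbitrarily. For (b), a perturbation $v$ with zero $1$-jet at $a$ changes $\partial_j\lambda(a)$ by $\eta\cdot(\partial_j\nabla v)\xi$, where $\eta,\xi$ are left and right eigenvectors with $\eta\cdot\xi=1$. These $d$ numbers are arbitrary.

It remains to show that (a) implies simplicity. Let $k$ be the corank at $(T_*,a)$, $a\in\Sigma$. Near this point, $F$ is a non-vanishing multiple of $\det S$, where $S$ is a $k\times k$ Schur complement. We have $S(T_*,a)=0$, and $dS$ is onto by (a). The image under $dS$ of the half-space of directions with $dt<0$ contains an open half-space of matrices.

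If $k\ge2$, the matrices of rank $k-1$ span the whole space and form a symmetric set. So this half-space contains one of them, and near it $\det$ takes both signs. Then $F$ takes both signs for $t<T_*$, which is false. Thus $k=1$ and $dF\ne0$. Since $F(T_*,\cdot)\ge0$, we have $\nabla_aF=0$, so $\partial_tF\ne0$. This means that the eigenvalue $-1/T_*$ is simple. $\square$

\section{Loss of regularity in dimension three and higher}\label{loss}

In this section we prove Theorem~\ref{Cth}. We first work on $\R^d$, and pass to the torus at the end.

\subsection{A rotating shear layer}

Let $\tau_0\in(0,1/2)$ be a constant depending only on $d$, chosen in Subsection~\ref{torus}. Put
$$
s=t-\tau_0\in[-\tau_0,\tau_0],\qquad y=x_2-sx_1,\qquad z=(x_1,y)\in\R^2 .
$$
We look for solutions of the Burgers system of the form
$$
\tilde u=(v,q,w,0,\dots,0),\qquad q=x_1-sv,
$$
with $v,w$ functions of $(s,z)$. On such functions, the operator $\partial_t+\tilde u\cdot\nabla-\nu\Delta$ becomes
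$$
\tilde L=\partial_s+v\partial_1-2sv\partial_y-\nu\big((\partial_1-s\partial_y)^2+\partial_y^2\big),
$$
where $\partial_1$ is now taken at fixed $y$. If $\tilde Lv=0$, then $\tilde Lq=0$ and $\tilde LY=0$, where $Y=y+s^2v$. So $\tilde u$ is a solution as soon as $\tilde Lv=\tilde Lw=0$. The equation for $v$ is a viscous approximation of the scalar conservation law
\begin{equation}\label{scl}
v_s+\partial_1(v^2/2)-\partial_y(sv^2)=0 .
\end{equation}

Fix a smooth odd function $g$ on $(-2,2)$ which vanishes on $[-1,1]$, is positive and convex on $(1,2)$, and equals $(2-v)^{-1}$ near $2$. For a small function $\varepsilon\in C_c^\infty(\R)$, consider the relation
\begin{equation}\label{H}
y=-H(s,x_1,v),\qquad H=s^2v+g(v)+\varepsilon(x_1-sv)\,v .
\end{equation}
It says that $Y=-g(v)-\varepsilon(q)v$, and $v,q,Y$ are constant along the characteristics of (\ref{scl}). Hence (\ref{H}) defines a smooth solution of (\ref{scl}) over any region of points $(s,x_1)$ where
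$$
\partial_vH=s^2+g'(v)+\varepsilon(q)-s\varepsilon'(q)v>0\qquad\text{for all }|v|<2 .
$$
This will be true for $s=-\tau_0$, and we will have $|\varepsilon'|\le1/2$. We define $v(-\tau_0)$ by (\ref{H}), set $w(-\tau_0)=v(-\tau_0)^2$, and solve $\tilde Lv=\tilde Lw=0$. Then $|v|\le2$ and $0\le w\le4$.

Since $|\partial_1H|\le1$, the function $v(-\tau_0)$ is non-increasing along all vectors $(h,k)$ with $|h|\le k$. By translation invariance and the comparison principle, so is $v(s)$. This gives local $BV$ bounds uniform in $\nu$. By Kruzhkov's theory \cite{Kru70}, $v$ converges in $C([-\tau_0,\tau_0];L_{1,loc})$ to the entropy solution $v^0$ of (\ref{scl}) as $\nu\to0$. We use two further facts from that theory: entropy solutions with $|v|\le2$ are stable in $L_{1,loc}$, and their speed of propagation is at most $3$.

By monotonicity, $v(s,z)$ lies between its averages over small discs centred at $z\pm(0,k)$. Therefore the convergence $v\to v^0$ is uniform on compact sets of continuity points of $v^0$. The same applies at a fixed time, and to convergent families of entropy solutions with this monotonicity.

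For $\varepsilon=0$, the entropy solution $\bar v$ is given by $y=-s^2\bar v-g(\bar v)$, since this function is smooth for $s\ne0$ and continuous in $L_{1,loc}$ at $s=0$. In the fan $s>0$, $|y|\le s^2$, we have
$$
\bar v=-y/s^2,\qquad\bar q:=x_1-s\bar v=x_2/s .
$$

Given $(s,z)$, let $Z_\sigma=(Z^1_\sigma,Z^2_\sigma)$, $\sigma\le s$, be the diffusion associated with $\tilde L$, run backwards in time from $Z_s=z$. Thus
$$
Z_\sigma=z-\int_\sigma^s(1,-2\sigma')\,v(\sigma',Z_{\sigma'})\,d\sigma'+\text{a Gaussian process of order }\sqrt\nu .
$$
By It\^o's formula, $V_\sigma=v(\sigma,Z_\sigma)$, $w(\sigma,Z_\sigma)$ and $Y(\sigma,Z_\sigma)$ are martingales as $\sigma$ decreases. Hence $\V:=w-v^2$ is the variance of $V_{-\tau_0}$. In particular $0\le\V\le4$, and
\begin{equation}\label{var}
\V(s,z)=\E|V_\sigma-v(s,z)|^2+\E\,\V(\sigma,Z_\sigma).
\end{equation}
We will use the following consequence of Gronwall's lemma. If $v$ converges uniformly to a smooth solution of (\ref{scl}) near one of its characteristic segments, then $Z$ converges in probability to that segment. Since the limit is constant on the segment, the first term in (\ref{var}) then tends to zero.

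\subsection{Alternating perturbations}

For large $n$, let $q_n=2^{-n}$, $s_n=q_n/100<\tau_0$ and $I_n=[q_n-s_n,q_n+s_n]$. Let $h_n\ll s_n$, to be chosen later. Take a smooth function $\varphi_n$ supported in $I_n$ such that, for $|q-q_n|\le s_n/2$,
$$
\varphi_n=1\ \text{ on }[0,h_n]+4h_n\Z,\qquad\varphi_n=-1\ \text{ on }[2h_n,3h_n]+4h_n\Z .
$$
We set $\varepsilon=\sum_{n\ge n_0}\varepsilon_n$ with $\varepsilon_n=\kappa_n\varphi_n$. The numbers $\kappa_n>0$ are always so small that
\begin{equation}\label{kappa}
\|\varepsilon_n\|_{C^n}\le2^{-n},\qquad|\varepsilon_n|+2|s||\varepsilon_n'|\le s^2/2\quad\text{for }|s|\ge s_n .
\end{equation}
Then $\varepsilon$ is smooth and has the properties required above. Let $K_n^+$ and $K_n^-$ be the intersections of $\{|q-q_n|\le s_n/4\}$ with $[\frac14h_n,\frac34h_n]+4h_n\Z$ and $[\frac94h_n,\frac{11}4h_n]+4h_n\Z$ respectively. Define the following subsets of the fan:
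$$
R_n^\pm=\{(s,z):\ s_n/2\le s\le s_n,\ \ 1/4\le\bar v\le1/2,\ \ \bar q\in K_n^\pm\}.
$$

\begin{lemm}\label{memory}
Let $c_*=1/2400$. Fix $n$, $\varphi_n$ and $\eta>0$. If $\kappa_n$ is small enough, then for any choice of the other $\varepsilon_j$ subject to (\ref{kappa}), and all small $\nu$,
$$
|w-\bar v^2|\le\eta\ \text{ on }R_n^+,\qquad w\ge\bar v^2+c_*-\eta\ \text{ on }R_n^- .
$$
\end{lemm}

\textbf{Proof.} Write $\kappa=\kappa_n$. Fix $\delta\le s_n/20$ such that $\varphi_n=\pm1$ on the $20\delta$-neighbourhood of $K_n^\pm$. Below, $o(1)$ denotes quantities which tend to zero when first $\nu\to0$ and then $\kappa\to0$, uniformly on $R_n^\pm$.

\textit{Step 1: localisation.} Consider the wedge
$$
W=\{-\tau_0\le s\le s_n,\ \ |x_1-q_n|\le2s_n+3(s_n-s)\}.
$$
On $W$, for $|v|<2$, the number $q=x_1-sv$ satisfies $|q-q_n|\le5s_n+5|s|$. If $q\in I_j$ with $j\ne n$, then $|q-q_n|\ge0.49\max(q_j,q_n)$, and so $|s|\ge8\max(s_j,s_n)$.

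Hence only $\varepsilon_n$ enters $H$ on $W\cap\{|s|\le s_n\}$. By (\ref{kappa}), $\partial_vH>0$ on $W\cap\{s\le-\delta\}$ for small $\kappa$. By finite speed of propagation, $v^0$ is the smooth solution (\ref{H}) there. For the same reason, on $W\cap\{s\ge-s_n\}$ it coincides with the entropy solution corresponding to $\varepsilon=\varepsilon_n$. By stability, $v=\bar v+o(1)$ on compact subsets of $W\cap\{s\ge\delta\}$, and the choice of $\kappa$ does not depend on the other $\varepsilon_j$.

Let $(s,z)\in R_n^\pm$, and from now on let $\bar v,\bar q$ denote the values at this point. The characteristic of the unperturbed solution through it is $\sigma\mapsto(\bar q+\sigma\bar v,-\sigma^2\bar v)$. Following it down to time $\delta$, we obtain
\begin{equation}\label{step1}
v(s,z)=\bar v+o(1),\qquad\E|V_\delta-v(s,z)|^2=o(1).
\end{equation}
Moreover, with probability $1-o(1)$,
\begin{equation}\label{pos}
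|Z^1_\delta-\bar q|\le\delta,\qquad|Z^2_\delta|\le\delta^2,\qquad|Z^1_0-\bar q|\le6\delta .
\end{equation}

On the smaller wedge $W'=\{|\sigma|\le\delta,\ |x_1-\bar q|\le7\delta+3(\delta-\sigma)\}\subset W$, the function $\varepsilon(x_1-\sigma v)$ equals $\pm\kappa$ for all $|v|<2$. So on $W'$, $v^0$ is the $x_1$-independent entropy solution given at $\sigma=-\delta$ by
\begin{equation}\label{oneD}
y=-(\sigma^2\pm\kappa)v-g(v).
\end{equation}

\textit{Step 2: the sign $+$.} Here (\ref{oneD}) defines a smooth solution for all $\sigma$. The backward characteristics of $v^0$ from the points $(\delta,Z_\delta)$ allowed by (\ref{pos}) stay inside $W'$ for $|\sigma|\le\delta$, and inside $W$ for $\sigma\le-\delta$. So they remain in the region of smoothness down to time $-\tau_0$. Therefore $\V\to0$ uniformly at these points as $\nu\to0$. By (\ref{var}) with $\sigma=\delta$ and (\ref{step1}), $\V(s,z)=o(1)$. Thus $w=\bar v^2+o(1)$.

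\textit{Step 3: the sign $-$.} For $\sigma\le0$, the change of time $\sigma\mapsto-\sigma^2$ turns the $x_1$-independent equation (\ref{scl}) into the inviscid Burgers equation, with odd decreasing data. The solution is smooth and given by (\ref{oneD}) for $\sigma<-\sqrt\kappa$. Afterwards it has a standing shock at $y=0$, and for $y\ne0$ it is the root of (\ref{oneD}) whose sign is opposite to that of $y$. In particular, $v^0(0,\cdot)$ is continuous and $|v^0(0,\cdot)|>1$ for $y\ne0$.

We claim that for small $\nu$,
\begin{equation}\label{claim}
\V(0,z')\ge c_*\quad\text{if }z'=(x_1',y'),\ \ |x_1'-\bar q|\le6\delta,\ \ \tfrac18\le v(0,z')\le\tfrac58 .
\end{equation}
In the proof of this claim $\kappa$ is fixed, with $2\sqrt\kappa<\delta$, and $o_\nu(1)$ denotes random variables which tend to zero in mean as $\nu\to0$, uniformly in $z'$. By monotonicity and the convergence for $y\ne0$, such points satisfy $y'\to0$ uniformly.

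Start the backward diffusion from $(0,z')$, take $\sigma=-2\sqrt\kappa$, and let
$$
G=Y(\sigma,Z_\sigma)-\kappa V_\sigma=Z^2_\sigma+3\kappa V_\sigma .
$$
Since $|v|\le2$, we have $|Z^2_\sigma|\le2\sigma^2+o_\nu(1)=8\kappa+o_\nu(1)$. Hence $|G|\le14\kappa+o_\nu(1)$.

With probability tending to one, $(\sigma,Z_\sigma)$ lies in a compact subset of $W'$ where $v^0$ is smooth and $v\to v^0$ uniformly. So (\ref{oneD}) gives $G=-g(v^0(\sigma,Z_\sigma))+o_\nu(1)$. As $g$ vanishes on $[-1,1]$, we have $G=o_\nu(1)$ on the event $|V_\sigma|\le7/8$. On the other hand, the martingale property gives
$$
\E\,G=y'-\kappa v(0,z')\le-\kappa/8+y' .
$$
Consequently, for small $\nu$ the event $|V_\sigma|>7/8$ has probability at least $1/150$. On this event $|V_\sigma-v(0,z')|\ge1/4$. Now (\ref{var}) gives $\V(0,z')\ge\frac1{16}\cdot\frac1{150}=c_*$, which is (\ref{claim}).

Return to $(s,z)\in R_n^-$ and apply (\ref{var}) with $\sigma=0$. On the event (\ref{pos}) there are two cases. If $V_0\in[\frac18,\frac58]$, then $\V(0,Z_0)\ge c_*$ by (\ref{claim}). Otherwise $|V_0-v(s,z)|^2\ge1/100>c_*$, by (\ref{step1}). Hence $\V(s,z)\ge c_*-o(1)$, and $w\ge\bar v^2+c_*-o(1)$. $\square$

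\subsection{Passage to the torus}\label{torus}

Let $\chi(x_1,x_2)\in[0,1]$ be smooth, equal to $1$ for $|x_1|,|x_2|\le1/4$, and supported in $|x_1|,|x_2|<1/3$. On the unit cell centred at the origin, define
$$
u_0=\chi\,\tilde u|_{t=0}+\psi e_1 .
$$
Here $\psi$ is a smooth function supported in a small ball disjoint from the support of $\chi$, with $|\psi|\le1$. We require that $\partial_1\psi$ attain its minimum at a single point, and that this minimum be less than $-|\chi\tilde u|_{t=0}|_{1,\infty}$. A suitable translate and rescaling of $-x_1\zeta(|x|)$ will do, where $\zeta\ge0$ is a non-increasing bump with a strict maximum at $0$. The matrix $\nabla(\psi e_1)$ has eigenvalues $\partial_1\psi,0,\dots,0$. So $\Sigma$ is that single point, and $u_0$ is non-degenerate.

We have $|\tilde u|\le5$ on the cell, so $U\le5$ and the constant $C_0$ of Lemma~\ref{smooth} depends only on $d$. The difference $u-\tilde u$ satisfies
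$$
(\partial_t+\tilde u\cdot\nabla-\nu\Delta)(u-\tilde u)=-(\nabla u)(u-\tilde u).
$$
Hence, for small $\nu$,
$$
(\partial_t+\tilde u\cdot\nabla-\nu\Delta)|u-\tilde u|^2\le2C_0\nu^{-1}|u-\tilde u|^2 .
$$
We use the pyramid and the barrier $\Psi$ in the variables $x_1,x_2$ only, with $x^0=0$, $t_0=0$, $R=1/4$ and $\Lambda=6+2C_0$. In the other variables both solutions are periodic. By (\ref{barrier}), $|u-\tilde u|^2\le100\Psi$ on the pyramid. We now fix $\tau_0=1/(16\Lambda)$ and $T=2\tau_0$. Then
\begin{equation}\label{close}
u-\tilde u\to0\quad\text{uniformly for }0\le t\le T,\ \ |x_1|,|x_2|\le1/10 .
\end{equation}
If $n_0$ is large, this region contains all the sets $R_n^\pm$.
\medskip

\textbf{Proof of Theorem~\ref{Cth}.} Put $\ell_n=4h_ns_n$. Choose $h_n$ so small that $\omega(\ell_n)\le s_n^5$ and $32h_n/s_n\le c_*/10$. Then choose $\varphi_n$, and then $\kappa_n$ according to (\ref{kappa}) and Lemma~\ref{memory} with $\eta=c_*/10$.

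Fix $s\in[s_n/2,s_n]$. Consider the directions $\theta$ with
$$
|\ell_n\theta_2/s-2h_n|\le h_n/8 .
$$
This confines $\theta_2$ to an interval of length at least $1/32$ inside $[0.2,0.6]$, so these directions have measure at least $c(d)$. Consider also the points $x$ of the fan with
$$
0.3\le\bar v\le0.4,\qquad|\bar q-q_n|\le s_n/8,\qquad\bar q\in[\tfrac38h_n,\tfrac58h_n]+4h_n\Z .
$$
The map $(\bar v,\bar q)\mapsto(x_1,x_2)=(\bar q+s\bar v,s\bar q)$ has Jacobian $s^2$. So these points have measure at least $cs_n^3$, with $c$ absolute.

Moving from $x$ to $x+\ell_n\theta$ changes $\bar q$ by $\ell_n\theta_2/s$, and changes $\bar v$ by at most $2\ell_n/s^2\le c_*/10$. Hence the first point belongs to $R_n^+$ and the second to $R_n^-$. By Lemma~\ref{memory} and (\ref{close}), for small $\nu$,
$$
u_3(t,x+\ell_n\theta)-u_3(t,x)\ge c_*/2 .
$$
Integrating over $x$, $\theta$ and $s$, we get
$$
\liminf_{\nu\to0}\int_0^TS_p(t,\ell_n)\,dt\ge c(d)(c_*/2)^ps_n^4\ge c(d)(c_*/2)^p\,s_n^{-1}\,\omega(\ell_n).
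$$
Since $s_n\to0$, the theorem follows. $\square$

\section{Estimates in the inviscid limit}\label{inv}

Suppose that $|u(t)|_{1,1}\lesssim1$ on $[0,T]$. By (\ref{B}) and Lemma~\ref{smooth},
$$
|u_t|_1\lesssim|u|_{1,1}+\nu|u|_{2,1}\lesssim1 .
$$
So the solutions are relatively compact in $C([0,T];L_1)$ as $\nu\to0$. Since they are uniformly bounded, $S_p(t,\ell)$, $S_p^{\parallel}(t,\ell)$ and $E(t,k)$ converge along any convergent sequence, for fixed $t,\ell,k$. Theorems~\ref{A} and \ref{Bth} therefore give the following result.

\begin{theo}
Assume either that $d=2$ and $T$ is arbitrary, or that $u_0$ is non-degenerate and $T=T_2$. Then every sequence $\nu\to0$ has a subsequence along which $u$ converges in $C([0,T];L_1)$ to a function $u^0\in L_\infty(0,T;BV)$. If $u_0$ is non-degenerate and $T\ge T_2$, then for $t\in[T_1,T_2]$ and $\ell,k^{-1}\le\ell_0$, every such limit satisfies
$$
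S_p^{\parallel}(t,\ell)\sim S_p(t,\ell)\sim\ell^{\min(p,1)},\qquad E(t,k)\sim k^{-2}.
$$
\end{theo}

By contrast, for the initial condition of Theorem~\ref{Cth} with $\omega(\ell)=1/|\log\ell|$, no strong $L_1$ limit of the solutions can belong to $L_1(0,T;W^{\alpha,1})$ for any $\alpha>0$.

\end{document}
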